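\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\q{\mathfrak{q}}
\def\lf{\mathfrak{l}}
\def\F{\mathcal{F}}
\def\Nc{\mathscr{N}}
\def\Vc{\mathscr{V}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Quest}{Question}

\title[Mishchenko-Fomenko algebras and reductivity]{Mishchenko-Fomenko algebras and a characterization of reductive Lie algebras}
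\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B08, 17B63, 14L30}
\keywords{Mishchenko-Fomenko algebra, regular sequence, centralizer}

\begin{document}

\begin{abstract}
Moreau proved that, in a reductive Lie algebra, the shifts of the basic invariants along any regular element form a regular sequence. We prove the converse: no other Lie algebra has this property. This settles a question of Panyushev and Yakimova, and shows that Moreau's conjecture on centralizers fails whenever the centralizer is not reductive. In type A, we also determine all nilpotent elements for which the conjecture holds at a general shift.
\end{abstract}

\maketitle

\section{Introduction}
Let $\q$ be a finite-dimensional complex Lie algebra and $Z(\q)$ the algebra of $\q$-invariants in $S(\q)=\C[\q^*]$. A linear form on $\q$ is {\em regular} if its stabilizer has the least possible dimension, $\ell=\ind\q$, and {\em singular} otherwise. Put
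$$b(\q)=\tfrac12(\dim\q+\ell),\qquad m(\q)=\tfrac12(\dim\q-\ell).$$
For $\xi\in\q^*$ and $f\in Z(\q)$ homogeneous of degree $d$, the {\em $\xi$-shifts} of $f$ are the coefficients of $1,t,\ldots,t^{d-1}$ in $f(x+t\xi)$. As $f$ varies, they generate the {\em Mishchenko-Fomenko algebra} $\F_\xi(\q)$, which is Poisson-commutative \cite{MF}. Consider the conditions:
\begin{enumerate}
\item there are algebraically independent homogeneous $f_1,\ldots,f_\ell\in Z(\q)$ whose degrees add up to $b(\q)$;
\item the singular elements form a subset of codimension at least $3$ in $\q^*$.
\end{enumerate}
They hold for reductive Lie algebras, for their Takiff algebras, and for all centralizers in type A \cite{PY,PPY,Y}. Under these conditions, Panyushev and Yakimova \cite{PY} showed that for regular $\xi$ the shifts of the $f_i$ freely generate $\F_\xi(\q)$, and that this algebra is maximal Poisson-commutative.

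\begin{Quest}\label{Q}
For which $\q$ do the $\xi$-shifts of $f_1,\ldots,f_\ell$ form a regular sequence for all regular $\xi$?
\end{Quest}

The problem was raised in \cite[Section 3]{PY}, where (1) and (2) were expected to suffice; see also \cite[Question 1]{Mo}. Its interest lies in representation theory. If a regular sequence of shifts lifts to commuting elements of $U(\q)$, then $U(\q)$ is free over the algebra they generate, and every character of that algebra occurs in a simple $U(\q)$-module \cite{FO}. The main positive result, which extends work of Ovsienko \cite{Ov} in type A, is the following.

\begin{Th}[Moreau \cite{Mo}]\label{Th:Mo}
If $\q$ is reductive and $\xi$ is regular, then the $\xi$-shifts of homogeneous free generators of $Z(\q)$ form a regular sequence.
\end{Th}

We prove that this property characterizes reductive Lie algebras. Let $\Nc(\q)$ and $\Vc_\xi(\q)$ be the zero sets in $\q^*$ of the augmentation ideals of $Z(\q)$ and $\F_\xi(\q)$.

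\begin{Th}\label{Th:main}
For any finite-dimensional complex Lie algebra $\q$, the following are equivalent:
\begin{itemize}
\item[(i)] $\q$ is reductive;
\item[(ii)] $\dim\Nc(\q)\leq 2m(\q)$, and $\dim\Vc_\xi(\q)\leq m(\q)$ for every regular $\xi$.
\end{itemize}
In particular, under condition {\rm(1)}, the $\xi$-shifts of $f_1,\ldots,f_\ell$ form a regular sequence for all regular $\xi$ if and only if $\q$ is reductive.
\end{Th}

Now let $\g^e$ be the centralizer of a nilpotent element $e$ in a reductive Lie algebra $\g$. Moreau \cite[Conjecture 1]{Mo} conjectured that Theorem \ref{Th:Mo} extends to $\g^e$ when (1) and (2) hold, the $f_i$ being initial components of basic invariants of $\g$ on the Slodowy slice.

\begin{Co}\label{Co:conj}
Suppose that $\g^e$ satisfies {\rm(1)}. Then the $\xi$-shifts of the $f_i$ form a regular sequence for all regular $\xi\in(\g^e)^*$ if and only if the component of $e$ in each simple factor of $\g$ is zero or regular.
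\end{Co}

One may hope to save the conjecture by taking $\xi$ general. In type A we determine exactly when this works.

\begin{Th}\label{Th:A}
Let $e\in\g=\mf{gl}_n(\C)$ be nilpotent of Jordan type $\lambda$. The $\xi$-shifts of homogeneous free generators of $Z(\g^e)$ form a regular sequence for some $\xi$, or equivalently for general $\xi$, if and only if $\lambda$ has at most two parts or is of one of the forms
$$(a,1^c),\qquad (a,2,1^c),\qquad (a,2,2).$$
\end{Th}

For these partitions and general $\xi$, it follows from \cite{FO} that $U(\g^e)$ is free over the quantization of $\F_\xi(\g^e)$ constructed by Arakawa and Premet \cite{AP}. The smallest partitions for which every shift fails are $(3,3,1)$ and $(2,2,2,1)$.

Theorem \ref{Th:main} is similar in spirit to Namikawa's characterization of nilpotent cones among symplectic varieties \cite{Na}. Here, however, $\Nc(\q)$ is not assumed to have symplectic singularities, or even to contain a regular element.

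The idea of the proof is that (ii) forces every affine subspace of a regular coadjoint orbit closure that meets the orbit to be isotropic, while a noncentral minimal abelian ideal produces a subspace that is not. We find this subspace by induction. The induction combines Luna's slice theorem with reduction along abelian ideals, a device of the orbit method which Sadetov \cite{Sa} applied to commutative subalgebras. Section~\ref{sec:affine} sets up the induction, and Section~\ref{sec:proof} carries it out. Corollary~\ref{Co:conj} and Theorem~\ref{Th:A} are proved in Section~\ref{sec:cent}.

\section{Affine Poisson spaces}\label{sec:affine}
An {\em affine Poisson space} is a complex affine space $E$ with a Poisson bracket on $\C[E]$ for which the space $\lf=\lf(E)$ of affine functions is a Lie subalgebra. Write $\vec E$ for the vector space of translations, so that $\lf/\C=\vec E^*$. For $X\in\lf$, let $X.\xi\in\vec E$ be the value at $\xi$ of the Hamiltonian field of $X$. The skew form $B_\xi(X,Y)=\{X,Y\}(\xi)$, on $\lf$ or on $\vec E^*$, depends affinely on $\xi$. Let $2m=2m(E)$ be its maximal rank. A point $\xi$ is {\em regular} if $\rk B_\xi=2m$.

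Let $Q=Q(E)$ be the smallest algebraic group of affine transformations whose Lie algebra contains the Hamiltonian fields of $\lf$. It is connected and preserves the bracket, and $\C[E]^Q$ is the Poisson center $Z(E)$. The derived algebra of $\Lie Q$ consists of Hamiltonian fields of $\lf$ \cite[7.9]{Bor}. A {\em level} is a nonempty common level set of all elements of $Z(E)$. Put
$$\Vc_\xi(E)=\{x\in\vec E\mid \xi+\C x\text{ is contained in a level}\}.$$
For $E=\q^*$ this is $\Vc_\xi(\q)$, since $Z(\q)$ is graded.

\begin{Def}
A triple $(E,y,G)$ is {\em admissible} if $G$ is a Levi subgroup of $Q$, the point $y\in E$ is fixed by $G$, and $y$ has a Zariski open neighborhood $\Omega$ such that:
\begin{itemize}
\item[(A1)] each level meets $\Omega$ in dimension at most $2m$;
\item[(A2)] $\dim\Vc_\xi(E)\leq m$ for all regular $\xi\in\Omega$.
\end{itemize}
\end{Def}

Here a Levi subgroup is a reductive complement to the unipotent radical. Replacing $\Omega$ by $Q.\Omega$, we always take $\Omega$ to be $Q$-stable. For the rest of this section $(E,y,G)$ is admissible.

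The first part of the next lemma adapts Bolsinov's completeness criterion \cite{Bo1}, in its version for local invariants \cite{Bo2}. The second rests on the familiar fact that equidimensional limits of Lagrangian fibers are Lagrangian.

\begin{Lem}\label{Lem:iso}
\begin{itemize}
\item[(a)] The singular points of $E$ form a set of codimension at least~$2$.
\item[(b)] Let $\xi\in\Omega$ be regular, $X\in\lf$ and $x\in\vec E$. If $\Vc_\xi(E)$ contains the span of $x$ and $X.\xi$, then $dX(x)=0$.
\end{itemize}
\end{Lem}

\begin{proof}
Fix a regular $\xi\in\Omega$. The components of its level are $Q$-stable and $\dim Q.\xi\geq2m$. So by (A1) the level, the orbit $Q.\xi$ and the symplectic leaf coincide near $\xi$. Put $l=\dim E-2m$, and choose holomorphic Casimir functions $\varphi_1,\ldots,\varphi_l$ near $\xi$ with independent differentials. Write
$$\varphi_i(\xi+tx)=\varphi_i(\xi)+\sum_{j\geq1}t^j\varphi_{ij}(x).$$
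The $\varphi_{ij}$ are homogeneous polynomials with zero set $\Vc_\xi(E)$. Let $\mathcal A$ be the algebra generated by finitely many of them which define this set. The differentials at $x$ of the elements of $\mathcal A$ lie in
$$K_x=\sum_{t\text{ small}}\ker B_{\xi+tx}\subset\vec E^*.$$

(a) Suppose the singular set contains a hypersurface. For general $x$ the line $\xi+\C x$ meets it. The Pl\"ucker coordinates of $\ker B_{\xi+tx}$ are, up to sign, the Pfaffians of order $2m$ of $B_{\xi+tx}$. These have degree at most $m$ in $t$ and have a common zero. Hence the kernels extend to a subbundle $\bigoplus_{i=1}^l\mathcal O(-k_i)$ of a trivial bundle on $\mathbb P^1$, with $k_i\geq0$ and $\sum k_i\leq m-1$. Then $\dim K_x\leq\sum(k_i+1)\leq l+m-1$. This bounds the transcendence degree of $\mathcal A$, so $\dim\Vc_\xi(E)\geq m+1$, contrary to (A2).

(b) The kernels for two distinct values of $t$ are orthogonal for every form of the pencil. By continuity, $K_x$ is isotropic for $B_\xi$. Thus $\mathcal A$ restricts to a Poisson-commutative algebra on the symplectic vector space $(M,\omega)$, where $M=\lf.\xi\supset\Vc_\xi(E)$ and $\omega(X.\xi,x)=dX(x)$. By (A2) there are homogeneous $g_1,\ldots,g_m\in\mathcal A$ of positive degree whose zero set in $M$ has dimension $m$. Then all fibers of $g=(g_i)\colon M\to\C^m$ have pure dimension $m$, and the general fiber is Lagrangian.

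Let $\Gamma\subset\C^m$ be a general line through $0$, with linear coordinate $s$. Each component $Y$ of $g^{-1}(\Gamma)$ has dimension $m+1$ and dominates $\Gamma$, so $\omega\wedge ds$ vanishes on its smooth locus. On the normalization of $Y$, near a general point of a component of $s=0$, we have $s=z^k$ for a local coordinate $z$. Hence $\omega\wedge dz=0$, and $\omega$ vanishes on $z=0$. So $g^{-1}(0)$ is isotropic, and so are all its subvarieties \cite[Proposition 1.3.30]{CG}. Since $\Vc_\xi(E)\subset g^{-1}(0)$, this proves (b).
\end{proof}

An {\em abelian quotient} of $E$ is a surjective affine map $p\colon E\to W$ such that the pullbacks of the affine functions on $W$ form an abelian ideal $\mf a$ of $\lf$. Then $\lf$ and $Q$ act on $W$. For $w\in W$, let $\lf_w\supset\mf a$ be the stabilizer of $w$, and $L_w\subset\vec E$ the annihilator of $\lf_w/\C$. For every $\xi\in p^{-1}(w)$, the $B_\xi$-orthogonal of $\mf a$ is $\lf_w$. So the flows of $\mf a$ act on $p^{-1}(w)$ by translations, and
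\begin{equation}\label{eq:L}
\mf a.\xi=L_w,\qquad \xi+L_w\subset Q.\xi .
\end{equation}

\begin{Lem}\label{Lem:red}
Let $S\subset W$ be a $Q_w^\circ$-stable affine subspace through $w$ such that $\vec S\cap\lf.w=0$ and $p^{-1}(S)$ contains a regular point. Let $z\in\Omega\cap p^{-1}(w)$ be fixed by a Levi subgroup $H$ of $Q_w^\circ$. Put $E'=p^{-1}(S)/L_w$, and write $\xi\mapsto\xi'$ for the projection.

Then $E'$ is an affine Poisson space, and a point $\xi\in p^{-1}(w)$ is regular if and only if $\xi'$ is. Moreover $(E',z',G')$ is admissible for some subgroup $G'$ of the image of $H$.
\end{Lem}

\begin{proof}
The space $\mf i\subset\mf a$ of affine functions vanishing on $p^{-1}(S)$ is an ideal of $\lf_w$, and $\lf(E')=\lf_w/\mf i$. This defines the bracket.

Let $r=\dim\lf/\lf_w=\dim L_w$. Let $S^\circ$ be the open set of $v\in S$ for which the map $\lf/\lf_w\to\vec W/\vec S$, $X\mapsto X.v$, is injective. It contains $w$. For $\xi\in p^{-1}(S^\circ)$, the $B_\xi$-orthogonal of the isotropic subspace $\mf i$ is $\lf_w$. Therefore
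$$\rk B_\xi=\rk B_{\xi'}+2r.$$
The set $p^{-1}(S^\circ)$ contains regular points. So $m(E')=m-r$, and a point $\xi$ of this set is regular if and only if $\xi'$ is.

For $v\in S^\circ$ we have $\lf_v\subset\lf_w$, hence $L_v\supset L_w$. By \eqref{eq:L}, the elements of $Z(E)$ descend to elements of $Z(E')$, and $\Omega\cap p^{-1}(S^\circ)$ is the preimage of an open set $\Omega'\ni z'$. The preimage of $\Vc_{\xi'}(E')$ lies in $\Vc_\xi(E)$, which gives (A2) for $\Omega'$.

Let $Y'$ be a component of the intersection of $\Omega'$ with a level, and $Y$ its preimage. Then $Q.Y$ lies in $\Omega$ and in one level of $E$. Along $Y$ the Hamiltonian fields span $r$ directions normal to $p^{-1}(S)$. Thus $2m\geq\dim Q.Y\geq\dim Y'+2r$, which is (A1).

Finally, the image of $Q_w^\circ$ in the affine group of $E'$ contains $Q(E')$ as a normal subgroup, and contains the image of $H$ as a Levi subgroup. Every reductive subgroup is conjugate into a given Levi subgroup. So the image of $H$ contains a Levi subgroup $G'$ of $Q(E')$, and $G'$ fixes $z'$.
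\end{proof}

\section{Proof of Theorem \ref{Th:main}}\label{sec:proof}
We begin with a lemma from invariant theory, which handles the last case of the induction.

\begin{Lem}\label{Lem:inv}
Let $K\subset GL(W)$ be a nontrivial connected semisimple group acting irreducibly, with Lie algebra $\mf k$ and null cone $\Nc$. Assume that:
\begin{itemize}
\item $\codim\Nc\geq2$ and $\dim\Nc\leq\dim K$;
\item $\mf k_w$ acts trivially on $W/\mf k.w$ for every $w\neq0$ with closed orbit.
\end{itemize}
Then $\mf k_w=0$ for all $w\notin\Nc$. Moreover, for each plane $\Pi\subset W$ with $\Pi\cap\Nc=0$, there are nonzero $w\in\Pi$ and $v\in W$ such that all invariants are constant on $w+\C v$.
\end{Lem}

\begin{proof}
By Luna's slice theorem \cite{Lu}, each nonzero closed orbit has a saturated open neighborhood in which all stabilizer algebras are conjugate. These neighborhoods cover the irreducible set $W^\circ=W\setminus\Nc$. Hence all orbits in $W^\circ$ are closed, and $w\mapsto\mf k_w$ maps $W^\circ$ to the conjugacy class of the Lie algebra $\mf h$ of a reductive subgroup. This class is an affine variety, because the normalizer of $\mf h$ is reductive. The map is therefore constant on $\mathbb P(\Pi)$ whenever $\Pi\cap\Nc=0$. Two general vectors span such a plane, so the map is constant. Thus $\mf h$ kills $W$, and $\mf h=0$.

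Put $d=\dim W/\!\!/K=\dim W-\dim K$. Since $\Nc$ is a fiber of the quotient map, our assumptions give $\codim\Nc=d\geq2$. We claim that $d=2$. The variety $W^\circ/K$ is the punctured cone $(W/\!\!/K)\setminus\{0\}$, and it has finite quotient singularities. It retracts onto its link $\Lambda$, a compact oriented orbifold of real dimension $2d-1$. With rational coefficients,
$$H^i(\Lambda)=H^i_K(W^\circ)=H^i_K(W)=H^i(BK)\qquad(i\leq2d-2),$$
where the middle equality holds because $\Nc$ has complex codimension $d$. Now $H^4(BK)\neq0$, and $H^*(BK)$ vanishes in odd degrees. If $d\geq3$, we get $H^4(\Lambda)\neq0$ and $H^{2d-5}(\Lambda)=0$. This contradicts Poincar\'e duality.

A two-dimensional quotient of a representation of a connected semisimple group is an affine plane \cite{Ke}. So $\C[W]^K$ has two homogeneous free generators $h_1,h_2$, of degrees $e_1,e_2\geq2$. For a connected semisimple group with polynomial invariants, the sum of the basic degrees is at most the dimension of the representation \cite[Korollar 6]{Kn}. Thus $e_1+e_2\leq\dim W$.

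The identities $h_i(w+tv)=h_i(w)$ amount to $e_1+e_2$ equations in $(w,v)$, of bidegrees $(e_i-j,j)$ with $1\leq j\leq e_i$. If $e_1+e_2<\dim W$, they have a solution $v\neq0$ for every $w$. Otherwise their resultant with respect to $v$ is homogeneous of positive degree in $w$, so it vanishes at a nonzero point of $\Pi$.
\end{proof}

\begin{Pro}\label{Pro}
Let $(E,y,G)$ be admissible.
\begin{itemize}
\item[(a)] No abelian quotient of $E$ is, for some choice of origin, a nontrivial irreducible linear representation of $\lf$.
\item[(b)] There are $\eta\in\vec E$ and a one-parameter subgroup $\mu$ of $G$ such that $y+\eta$ is regular and $\lim_{s\to0}\mu(s)\eta=0$.
\end{itemize}
\end{Pro}

\begin{proof}
We prove both parts by induction on $\dim E$, the case of a point being trivial. The induction hypothesis has the following consequence.

\smallskip
$(\dagger)$ {\em Let $p\colon E\to W$ be an abelian quotient with $\dim W>0$, and let $w$ be the image of a regular point. Suppose $z\in\Omega\cap p^{-1}(w)$ is fixed by a Levi subgroup $H$ of $Q_w^\circ$. Then there are a regular point $z+\eta\in p^{-1}(w)$ and a one-parameter subgroup $\mu$ of $H$ with $\mu(s)\eta\to0$.}
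\smallskip

To see this, apply Lemma \ref{Lem:red} with $S=\{w\}$, and then (b) to $E'$. A positive multiple of the resulting one-parameter subgroup lifts to $H$, and a sum of vectors of positive weights lifts to such a sum.

\medskip
{\em Proof of} (a). Suppose that $p\colon E\to W$ is such a quotient. The image $\mf k$ of $\lf$ in $\mf{gl}(W)$ is semisimple, or semisimple plus the scalars. So it is the Lie algebra of a connected reductive group $K$, which is the image of $Q$. The unipotent radical of $Q$ acts trivially on $W$, the group $G$ maps onto $K$, and $p(y)=0$.

Choose a $G$-equivariant linear section $\sigma\colon W\to\vec E$, and put $y_w=y+\sigma(w)$. Any Levi subgroup of $G_w^\circ$ is a Levi subgroup of $Q_w^\circ$ and fixes $y_w$. Let $U\subset W$ be the image of the regular set. It is open and $K$-stable, and its complement has codimension at least $2$ by Lemma~\ref{Lem:iso}(a). Let $\Nc$ be the null cone of $K$ in $W$.

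\smallskip
{\em Step 1. Let $w\in U$ with $y_w\in\Omega$, and let $v\in W$. If all $K$-invariants are constant on $w+\C v$, and $\mf k_{w+tv}=\mf k_w$ for general $t$, then $v=0$.}

Take $\mu$ in $G_w^\circ$ and a regular point $\xi=y_w+\eta$ as in $(\dagger)$. Since $\mu(s)\xi\to y_w$, we have $\xi\in\Omega$. The condition on stabilizers shows that $\mu$ fixes $v$. Hence for $f\in Z(E)$,
$$f(\xi+t\sigma(v))=f(y_{w+tv}+\eta)=f(y_{w+tv})=f(y_w).$$
The last equality holds because $w'\mapsto f(y_{w'})$ is $K$-invariant. For general $t$ we also have $L_{w+tv}=L_w$. By \eqref{eq:L}, the affine subspace $\xi+\C\sigma(v)+\mf a.\xi$ lies in a level. Lemma~\ref{Lem:iso}(b) gives $dX(\sigma(v))=0$ for all $X\in\mf a$, which means $v=0$.

\smallskip
{\em Step 2. We have $\codim\Nc\geq2$, and $K$ is semisimple.}

If $w\in\Nc$, then $y\in\overline{G.y_w}$, so $y_w\in\Omega$. Step 1 with $v=w$ gives $\Nc\cap U\subset\{0\}$. As $\Nc$ is a nonzero cone, it lies in the closed set $W\setminus U$. In particular $\Nc\neq W$, so $\mf k$ does not contain the scalars.

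\smallskip
{\em Step 3. If $w\neq0$ has a closed orbit, then $\mf k_w$ acts trivially on $W/\mf k.w$.}

After rescaling $w$ we may assume $y_w\in\Omega$. The group $G_w$ is reductive. Let $\vec S$ be a $G_w$-stable complement to $\mf k.w$, and $S=w+\vec S$. Since $K.S$ is dense in $W$, the space $S$ meets $U$. Lemma \ref{Lem:red} with $z=y_w$ gives an admissible triple with $\dim E'<\dim E$. The map $E'\to S$ is an abelian quotient. With origin $w$, it is a completely reducible representation on which $\lf(E')$ acts through $\mf k_w$. By (a) for $E'$, all its irreducible summands are trivial.

\smallskip
{\em Step 4. We have $\dim\Nc\leq\dim K$.}

Let $f$ be a finite tuple of elements of $Z(E)$ defining the level $Y$ of $y$. The fiber of $(p,f)$ through a regular point $\xi$ contains $Q_{p(\xi)}.\xi$, which has dimension at least $2m-\dim K$. By semicontinuity, all fibers have at least this dimension at each of their points. For $w\in\Nc$ the point $y_w$ lies in $Y\cap\Omega$. Hence (A1) gives
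$$2m\geq\dim(Y\cap\Omega)\geq\dim\Nc+2m-\dim K.$$

\smallskip
By Steps 2--4, Lemma \ref{Lem:inv} applies. The lines through $0$ contained in $W\setminus U$ form a closed cone of codimension at least $2$, which contains $\Nc$. Choose a plane $\Pi$ meeting this cone only at $0$, and take $w\in\Pi$ and $v\neq0$ as in the lemma. Multiplying $w$ by a general scalar, we get $w\in U$ and $y_w\in\Omega$. The line $w+\C v$ misses $\Nc$, so all its points have zero stabilizer in $\mf k$. This contradicts Step 1.

\medskip
{\em Proof of} (b). Suppose first that $E$ has an abelian quotient $W$ of positive dimension, and take one of least dimension. Then $\vec W$ is an irreducible $\lf$-module. The translations in the image of $\lf$ form a submodule, so that image contains either all translations or none but $0$.

In the first case $Q$ is transitive on $W$. In the second case $\lf$ acts trivially. Indeed, otherwise its image is reductive and acts on $\vec W$ irreducibly and nontrivially. It then has a fixed point in $W$: the unique zero of a nonzero central element if there is one, and a point given by Whitehead's lemma if not. This is excluded by (a). So in the second case $W$ is a line, and the fibers of $p$ are hyperplanes. In both cases the fiber through $y$ contains a regular point, by transitivity or by Lemma~\ref{Lem:iso}(a). Now $(\dagger)$ with $z=y$ and $H=G$ proves (b).

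Suppose next that all abelian ideals of $\lf$ consist of constants. Let $\mf n$ be the largest nilpotent ideal. Its center is $\C$. If its nilpotency class were at least $3$, the next to last nonzero term of its lower central series would be an abelian ideal of dimension at least $2$. Hence $\{\mf n,\mf n\}\subset\C$, and the bracket is a symplectic form on $M=\{X\in\mf n\mid X(y)=0\}$.

The normalizer $\mf r$ of $M$ in $\lf$ is its $B_y$-orthogonal, so $\lf=\mf r\oplus M$. As $\mf r/\C\cong\lf/\mf n$ is reductive, $\mf r=\mf s\oplus\mf c$ is a direct sum of ideals with $\mf s$ semisimple and $\{\mf c,\mf c\}\subset\C\subset\mf c$. The algebra $\Lie[G,G]$ lifts to a semisimple subalgebra of $\lf$. This subalgebra fixes $y$, so it lies in $\mf r$, hence in $\mf s$. It equals $\mf s$, because $\mf s$ embeds in $\Lie Q$. In particular $\mf s=\{\mf s,\mf s\}$ vanishes at $y$.

The flows of $M$ move any point to a point $\xi$ at which $M$ vanishes. At such a point $\mf s$, $\mf c$ and $M$ are mutually orthogonal, and the forms on $\mf c$ and $M$ do not depend on $\xi$. So $\xi$ is regular exactly when it defines a regular element of $\mf s^*$. Take $\eta$ to be zero on $\mf c\oplus M$ and regular nilpotent on $\mf s$. Then $y+\eta$ is regular, and a one-parameter subgroup of $[G,G]$ contracts $\eta$ to $0$.
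\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Theorem \ref{Th:Mo} gives (i)$\Rightarrow$(ii). We prove the converse by induction on $\dim\q$. By homogeneity, each level in $\q^*$ has dimension at most $\dim\Nc(\q)$. So (ii) implies that $(\q^*,0,G)$ is admissible, for any Levi subgroup $G$.

If $\q$ is not semisimple, choose a minimal nonzero abelian ideal $\mf z$. Proposition~\ref{Pro}(a), applied to $\q^*\to\mf z^*$, shows that $\mf z$ is a central line. By Lemma~\ref{Lem:iso}(a), the hyperplane $(\q/\mf z)^*$ contains regular elements of $\q^*$. Hence $m(\q/\mf z)=m(\q)$, and the regular elements of $(\q/\mf z)^*$ are regular in $\q^*$. Invariants of $\q$ restrict to invariants of $\q/\mf z$. So $\q/\mf z$ satisfies (ii), and it is reductive by induction. Thus $\q=\mf s\times\mf r$ with $\mf s$ semisimple and $[\mf r,\mf r]\subset\mf z\subset\mf r$. Now $m(\q)=m(\q/\mf z)=m(\mf s)$ gives $m(\mf r)=0$. So $\mf r$ is abelian and $\q$ is reductive.

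Finally, assume (1). If the $b(\q)$ shifts, which include the $f_i$, form a regular sequence for all regular $\xi$, then (ii) holds. Conversely, if $\q$ is reductive, then the $f_i$ generate $Z(\q)$ by \cite[Theorem 1.2]{PY}, and Theorem \ref{Th:Mo} applies.
\end{proof}

\section{Centralizers of nilpotent elements}\label{sec:cent}
\begin{proof}[Proof of Corollary \ref{Co:conj}]
The centralizer of a zero or regular element is reductive. By Theorem \ref{Th:main}, it remains to show that $e$ is regular if $\g$ is simple, $e\neq0$ and $\g^e$ is reductive. Write $\g^e=\mf r\oplus\mf n$, where $\mf r$ is the centralizer of an $\mf{sl}_2$-triple containing $e$ and $\mf n$ is the part of positive weight. The nilpotent ideal $\mf n$ is central in $\g^e$. So $\mf r$ commutes with the $\mf{sl}_2$-module generated by $\mf n$, which is a complement to $\mf r$ in $\g$. Hence $\mf r$ is a proper ideal of $\g$, and $\mf r=0$. Thus $\g^e$ is abelian, and $\dim\g^e=\ind\g^e=\rk\g$ by \cite{CM}.
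\end{proof}

\begin{Rem}
In \cite[Section 4]{Mo} the conjecture is reported to hold for subregular and minimal elements of $\mf{sl}_n(\C)$, and in $\mf{gl}_3(\C)$ and $\mf{gl}_4(\C)$. By Theorem \ref{Th:A} these statements are true for general $\xi$, but they do not hold for all regular $\xi$. The smallest case can be checked by hand. For $e$ of type $(2,1)$ in $\mf{sl}_3(\C)$, the centralizer has a basis $h,x,y,z$ with $z$ central and
$$[h,x]=x,\qquad[h,y]=-y,\qquad[x,y]=z.$$
The basic invariants are $z$ and $zh+xy$. The form $\xi=x^*$ is regular, and its three shifts $z$, $y$, $zh+xy$ lie in the ideal $(y,z)$.
\end{Rem}

We turn to Theorem \ref{Th:A}. Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_k)$, so that $m:=m(\g^e)=\sum(i-1)\lambda_i$. We use the basis $e_{i,j;r}$ of $\g^e$ from \cite{BB}, where $\lambda_j-\min(\lambda_i,\lambda_j)\leq r<\lambda_j$. Put $X_{ij}=\sum_r e_{i,j;r}u^{\lambda_j-1-r}$. This identifies $(\g^e)^*$ with the space of $k\times k$ matrices $X$ over $\C[u]$ with $\deg X_{ij}<\min(\lambda_i,\lambda_j)$.

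In this notation, \cite[Theorem 4.1]{BB} says that $Z(\g^e)$ is freely generated by the coefficients of
\begin{equation}\label{eq:F}
F_r(X)=\sum_{|I|=r}u^{\lambda_1+\cdots+\lambda_r-\lambda_I}\det X_I\ \in\ \C[u]/(u^{\lambda_r}),\qquad 1\leq r\leq k.
\end{equation}
Here $X_I$ is the principal submatrix on $I$, and $\lambda_I=\sum_{i\in I}\lambda_i$. The set $\Vc_\xi=\Vc_\xi(\g^e)$ is given by $F_r(X+t\xi)=t^rF_r(\xi)$ for all $r$ and $t$. The shifts form a regular sequence if and only if $\dim\Vc_\xi\leq m$. This condition on $\xi$ is open and invariant under the coadjoint action. We write $p_{ij}=X_{ij}X_{ji}$.

\begin{proof}[Proof of necessity in Theorem \ref{Th:A}]
We have $[e_{i,j;r},e_{j,i;s}]=e_{i,i;r+s}-e_{j,j;r+s}$, where $e_{i,i;r}=0$ for $r\geq\lambda_i$. For $i<j$, a general diagonal $\xi$ is zero on this bracket when $r+s\geq\lambda_i$, and nonzero when $r+s=\lambda_i-1$. So the tangent space to the orbit of $\xi$ contains all off-diagonal matrices, and the conjugates of diagonal matrices are dense. It therefore suffices to prove $\dim\Vc_\xi>m$ for diagonal $\xi$ when $\lambda$ is not in the list.

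This inequality passes from $\lambda$ to $(\lambda_1,\ldots,\lambda_k,\lambda_{k+1})$. Indeed, enlarge $X$ by a zero last column and an otherwise arbitrary last row. Then $F_r(X+t\xi)$ is replaced by
$$F_r(X+t\xi)+u^{\lambda_r-\lambda_{k+1}}\,t\,\xi_{k+1,k+1}F_{r-1}(X+t\xi),$$
with the conventions $F_0=1$ and $F_{k+1}=0$. So the equations of $\Vc_\xi$ are preserved. The new row has $k\lambda_{k+1}$ parameters, and $m$ increases by the same number.

We are left with the five families in the table below. Restrict to the $2m$-dimensional space of matrices with zero diagonal. Let $F_{rj}$ be the coefficient of $t^{r-j}$ in $F_r(X+t\xi)$. It is a $\C[u]$-linear combination of principal $j\times j$ minors of $X$, so $F_{r1}=0$. The coefficients of the $F_{rj}$ with $2\leq j\leq r$ give $m$ equations.

In each case, set to zero the constant terms of the entries listed. Expanding the minors in \eqref{eq:F} shows that each $F_{rj}$ becomes divisible by the power of $u$ whose exponent is shown.
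$$
\begin{array}{l|l|cccccc}
\lambda&\text{entries }ij&F_{22}&F_{32}&F_{33}&F_{42}&F_{43}&F_{44}\\ \hline
k=3,\ \lambda_2\geq3,\ \lambda_3=1&12,21&2&0&1\\
k=3,\ \lambda_2\geq3,\ \lambda_3=2&12,21,13,23&2&1&2\\
k=3,\ \lambda_3\geq3&\text{all}&2&2&3\\
(a,2,2,1)&21,31,41,23,32&1&1&2&0&1&1\\
(a,2,2,2)&\text{all but }13,14,23,24&1&1&2&1&2&2
\end{array}
$$
These subspaces have codimensions $2,4,6,5,8$, and on them $3,5,7,6,9$ of the equations, respectively, hold identically. Hence $\dim\Vc_\xi\geq m+1$.
\end{proof}

For sufficiency we need a dimension estimate. Its proof adapts Ginzburg's argument that the global nilpotent cone is Lagrangian \cite{Gi}.

\begin{Lem}\label{Lem:G}
Let $\nu\in\{1,2\}$. Fix a nilpotent $\nu\times\nu$ matrix $A$, and a diagonal $c\times c$ matrix $\zeta$ with distinct eigenvalues. Let $Y_A$ be the set of triples $(B,C,D)$, of sizes $\nu\times c$, $c\times\nu$ and $c\times c$, such that
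$$\phi(t)=t\zeta+D-C(A+t)^{-1}B$$
has the same characteristic polynomial as $t\zeta$ for all $t\neq0$. If $\nu=2$ and $A=0$, require also that $(BC)_{11}=0$. Then $\dim Y_A\leq\nu c+\binom c2$.
\end{Lem}

\begin{proof}
Expanding the eigenvalues at $t=\infty$ shows that $D$ has zero diagonal. Such matrices carry the symplectic form $\omega_\zeta([a_1,\zeta],[a_2,\zeta])=-\tr(\zeta[a_1,a_2])$. It suffices to show that the symplectic form $\omega_\zeta-d\tr(C\,dB)$ vanishes on a small connected analytic neighborhood $Y$ of a general point of any component of $Y_A$. Below, $d$ is the differential along $Y$, and $\Res$ is the coefficient of $t^{-1}$.

For $t\neq0$, write locally $\phi=\gamma\,t\zeta\,\gamma^{-1}$, and put $\omega_t=d\tr(t\zeta\,\gamma^{-1}d\gamma)$. This is the pullback of the Kirillov form. On tangent vectors $\delta_1,\delta_2$ with $\delta_i\phi=[a_i,\phi]$ it takes the value $-\tr(\phi[a_1,a_2])$. This value is a regular function of $t\in\C^*$, hence a Laurent polynomial. At infinity we may take $a_i=a_i^0t^{-1}+O(t^{-2})$ with $[a_i^0,\zeta]=\delta_iD$. Therefore $\Res\omega_t=\omega_\zeta$.

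We now compute the same residue at $t=0$. The ordered eigenlines of $\phi(t)$ define a flag. The flag variety is projective and our base point is general, so this flag extends across $t=0$. Thus $\phi=g\psi g^{-1}$ near $Y\times\{0\}$, with $g$ holomorphic and invertible, and $\psi$ upper triangular with diagonal $t\zeta$. Taking $\gamma=gn$ with $n$ upper unitriangular gives $\omega_t=d\tr(\phi\,dg\,g^{-1})$. With $R=(A+t)^{-1}$, we obtain
$$\omega_\zeta=-d\Res\tr(CRB\,dg\,g^{-1}).$$

Put $B'=\Res(RBg)$ and $C'=\Res(g^{-1}CR)$. From $R=\sum_{l\geq 0}(-A)^lt^{-l-1}$ we see that $R(Bg-B')$ and $(g^{-1}C-C')R$ are holomorphic at $t=0$. Hence
$$\tr(C'dB')=\Res\tr\big(g^{-1}CR\,d(Bg)\big)=\tr(C\,dB)+\Res\tr(CRB\,dg\,g^{-1}).$$
It remains to prove that $\tr(C'dB')=0$.

The polar part of $\psi$ is $-C'RB'$, and it is strictly upper triangular. So the row $C'_i$ vanishes on the $A$-stable subspace $T_i$ generated by the columns $B'_1,\ldots,B'_i$. Shrinking $Y$, we may assume that each $T_i$ has constant dimension. If $\nu=1$ or $A\neq0$, there are finitely many $A$-stable subspaces. Then $T_i$ is constant, and $C'_i\,dB'_i=0$ for all $i$.

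Let $\nu=2$ and $A=0$. If $T_i=0$ then $B'_i=0$, and if $T_i=\C^2$ then $C'_i=0$. The remaining $T_i$, if any, all equal one line, spanned by a column $v$ with entries $v_1,v_2$. Put $v^\perp=(v_2,-v_1)$. Then for some function $\kappa$,
$$BC=B'C'=\kappa\,vv^\perp,\qquad\tr(C'dB')=\kappa\,v^\perp dv.$$
The condition $(BC)_{11}=0$ forces one of $\kappa,v_1,v_2$ to vanish identically. In each case $\tr(C'dB')=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{Th:A}]
Multiply the first row of $X$ by $\varepsilon^{-1}$, and multiply $F_r$ by $\varepsilon$. As $\varepsilon\to0$, the result tends to the sum $F^\circ_r$ of the terms of \eqref{eq:F} with $1\in I$. By semicontinuity it suffices to find $\xi$ such that the cone
$$\Vc^\circ=\{X\mid F_r^\circ(X+t\xi)=t^rF_r^\circ(\xi)\text{ for all }r,t\}$$
has dimension at most $m$. The equation for $r=1$ is $X_{11}=0$, which settles $k=1$.

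\smallskip
{\em Two parts.} Take $\xi=\diag(1,1)$. The other equations are $X_{22}=0$ and $p_{12}\equiv0\bmod u^{\lambda_2}$. They define a union of linear spaces of dimension $\lambda_2=m$.

\smallskip
{\em The partition $(a,2,2)$.} Here $m=6$. Take $\xi=\diag(1,1,0)$. The linear equations say that $X$ has zero diagonal. The others are, modulo $u^2$,
$$p_{12}+p_{13}=p_{13}+p_{23}=0,\qquad P:=X_{12}X_{23}X_{31}+X_{13}X_{32}X_{21}=0.$$
So $\Vc^\circ$ is the total tangent space of the subscheme of $\C^6$ defined by these three equations. It suffices to partition that subscheme into pieces on each of which the Jacobian has rank at least the dimension of the piece.

Where $p_{12}\neq0$, the functions $p_{12},p_{13},p_{23}$ and $z=X_{12}X_{23}X_{31}$ are part of a coordinate system. We have $P=z+p_{12}p_{13}p_{23}/z$, so $\partial P/\partial z=2$ on $P=0$. The rank and the dimension are both $3$.

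Where all $p_{ij}$ vanish, partition by the set of nonzero entries. A piece with $s$ nonzero entries has dimension $s\leq3$. On it exactly $s$ of the $dp_{ij}$ are nonzero, and these are independent. If $s\leq2$, the two quadrics already have rank $s$. If $s=3$, the equation $P=0$ forces the nonzero entries to be $X_{ij},X_{jl},X_{il}$ for some ordering $i,j,l$. Then $dP$ is a nonzero multiple of $dp_{il}$, and the rank is $3$.

\smallskip
{\em The partitions $(a,1^c)$ and $(a,2,1^c)$.} Put $\nu=1$ in the first case and $\nu=2$ in the second. Take $\xi=\diag(1_\nu,\zeta)$, with $\zeta$ as in Lemma \ref{Lem:G}, and write
$$X|_{u=0}=\begin{pmatrix}A&B\\C&D\end{pmatrix}$$
with $A$ of size $\nu\times\nu$. At $u=0$, the polynomial $F^\circ_{\nu+s}(X+t\xi)$ is $\det(A+t)$ times the sum of the principal $s\times s$ minors of $\phi(t)$. So on $\Vc^\circ$ the matrix $A$ is nilpotent, and $\phi(t)$ has the same characteristic polynomial as $t\zeta$. For $\nu=1$, Lemma~\ref{Lem:G} gives $\dim\Vc^\circ\leq c+\binom c2=m$.

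For $\nu=2$, write $X_{12}=x_0+x_1u$ and $X_{21}=y_0+y_1u$. The equations for $r=2$ are
$$X_{22}=-u\tr D,\qquad x_0y_0=0,\qquad x_0y_1+x_1y_0+(BC)_{11}=0.$$
The nonzero $A$ form two one-parameter families, and over each of them the last equation determines one of $x_1,y_1$. If $A=0$, then $x_1,y_1$ are free and $(BC)_{11}=0$. In both cases Lemma \ref{Lem:G} bounds the dimension by $2+2c+\binom c2=m$.
\end{proof}

\begin{Rem}
For $\lambda=(a^k)$ the centralizer is the Takiff algebra $\mf{gl}_k(\C)\otimes\C[u]/(u^a)$. If $a\geq2$, Theorem \ref{Th:A} says that some shift gives a regular sequence exactly when $k\leq2$ or $(k,a)=(3,2)$. Outside type A, we have not determined the nilpotent elements for which a general shift gives a regular sequence.
\end{Rem}

\end{document}
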